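\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\spn}{\mathrm{span}}

\title{Tight Error Bounds for Private Submodular Maximization\\ with Matroid Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study differentially private maximization of a monotone submodular function of sensitivity $\Delta$ over a matroid of rank $r$ on $n$ elements. We give an $\epsilon$-differentially private $(1-\frac1\ee)$-approximation with additive error $O(\Delta r^2\ln n/\epsilon)$, running in expected polynomial time. We prove that this error is optimal for algorithms with polynomially many queries when $n\ge r^{16}$.

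Moreover, giving up an arbitrarily small constant in the ratio makes the error linear in $r$ up to logarithmic factors, which is again optimal. The best previous dependence was $r^{3/2}$ for approximate privacy and $r^2$ for pure privacy, even under a cardinality constraint. Our approximately private algorithm always runs in polynomial time, and our purely private one does so with high probability.
\end{abstract}

\section{Introduction}

A set function $F\colon 2^E\to\mathbb{R}$ is \emph{submodular} when the gain $F(S+e)-F(S)$ of a new element $e$ can only shrink as $S$ grows. Coverage, facility location and data summarization all ask to maximize such a function, often under a matroid constraint and often on personal data.

\begin{example}[Feature Selection~\cite{MBKK}]
A hospital wants a few medical tests that are informative about a diagnosis. In the naive Bayes model, the mutual information between the tests and the diagnosis is monotone and submodular. One patient changes it only slightly, but it is not a sum of one submodular term per patient.
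\end{example}

An algorithm $\mc A$ is \emph{$(\epsilon,\delta)$-differentially private} if $\Pr[\mc A(D)\in Z]\le \ee^{\epsilon}\Pr[\mc A(D')\in Z]+\delta$ for every set $Z$ of outputs and all datasets $D,D'$ that differ in one record. If $\delta=0$, it is \emph{$\epsilon$-differentially private}, or purely private. A family $F_D$ is \emph{$\Delta$-sensitive} if $|F_D(S)-F_{D'}(S)|\le\Delta$ for all such $D,D'$ and all $S$.

\begin{problem}\label{prob}
Given a matroid $\mc M=(E,\mc I)$ of rank $r$ on $n$ elements and a $\Delta$-sensitive monotone submodular $F_D\colon 2^E\to[0,1]$, privately find $S\in\mc I$ whose value is close to $\OPT=\max_{I\in\mc I}F_D(I)$.
\end{problem}

The exponential mechanism solves Problem~\ref{prob} with additive error $O(\Delta r\ln n/\epsilon)$, in exponential time. We ask how close efficient algorithms can come. Throughout, $\epsilon\le1$, ``with high probability'' means with probability $1-O(1/n)$, and ``polynomial'' means polynomial in $n$, $1/\Delta$ and $\ln(1/\delta)$.

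\subsection{Our Contributions}

\noindent\textbf{The ratio $1-\frac1\ee$:} We determine the additive error that this ratio costs under pure privacy.

\begin{theorem}\label{thm:exact}
There is an $\epsilon$-differentially private algorithm, with expected running time polynomial in $n$, that with high probability returns $S\in\mc I$ with
$F_D(S)\ge(1-\frac1\ee)\OPT-O(\Delta r^2\ln n/\epsilon)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $c\ge1$. Consider an $\epsilon$-differentially private value-oracle algorithm for the cardinality constraint $|S|\le r$, with ratio $1-\frac1\ee-\eta$, where $0\le\eta\le\frac1{36}$.
\begin{enumerate}
\item[(a)] Let $r$ be large and $n\ge r^{16}$. If with probability $2/3$ the algorithm meets its guarantee within $n^c$ queries, its additive error is $\Omega(\Delta r\min\{r,1/\eta\}\ln n/\epsilon)$.
\item[(b)] Let $\eta>0$ be fixed and $r=\lceil\ln^2n\rceil$. If in addition the algorithm never exceeds $n^c$ queries, its additive error is $\Omega(\Delta r\ln^2n/(\epsilon\ln\ln n))$.
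\end{enumerate}
\end{theorem}

So Theorem~\ref{thm:exact} is tight. In particular, no efficient algorithm combines the ratio $1-\frac1\ee$ with the error of the exponential mechanism.

\medskip\noindent\textbf{The ratio $1-\frac1\ee-\eta$:} A small loss in the ratio removes a factor of $r$, up to logarithms. Let $\frac1n\le\eta\le\frac12$.

\begin{theorem}\label{thm:approx}
For $0<\delta<1$ there is a polynomial-time $(\epsilon,\delta)$-differentially private algorithm that with high probability returns $S\in\mc I$ with
$F_D(S)\ge(1-\frac1\ee-\eta)\OPT-O\bigl(\frac{\Delta r\ln^2(n/\delta)}{\eta^{3/2}\epsilon}\bigr)$.
\end{theorem}

\begin{theorem}\label{thm:pure}
There is an $\epsilon$-differentially private algorithm that with high probability halts in polynomial time and returns $S\in\mc I$ with
$F_D(S)\ge(1-\frac1\ee-\eta)\OPT-O\bigl(\frac{\Delta r\ln^8n}{\eta^{5}\epsilon}\bigr)$.
\end{theorem}

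In Theorem~\ref{thm:pure} privacy is exact, but rare runs take exponential time, and we do not bound the expected time. As usual, the running time is not considered part of the output.

\subsection{Related Works}

We restate earlier bounds in terms of the total privacy budget $\epsilon$. Our starting point is the following result.

\begin{theorem}[Rafiey and Yoshida~\cite{RY}]
Problem~\ref{prob} has an $\epsilon$-differentially private algorithm with ratio $1-\frac1\ee$ and additive error $O(\sqrt\epsilon/r+\Delta r^7n\ln n/\epsilon^3)$.
\end{theorem}

Sadeghi and Fazel~\cite{SF} refined the ratio for functions of bounded curvature. Better errors were known for cardinality constraints, or with a worse ratio.

\begin{theorem}[Mitrovic et al.~\cite{MBKK}]
The private greedy algorithm has ratio $1-\frac1\ee$ for cardinality constraints and $\frac12$ for matroids. Its error is $O(\Delta r^2\ln n/\epsilon)$ under pure privacy and $O(\Delta r^{3/2}\ln n\sqrt{\ln(1/\delta)}/\epsilon)$ under $(\epsilon,\delta)$-privacy.
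\end{theorem}

Zadicario and Milo~\cite{ZM} recently reached $\tilde O(r^{3/2})$ for knapsack constraints. They record this as the best known polynomial-time dependence on $r$ even for cardinality constraints.

Error nearly linear in $r$ was known for \emph{decomposable} objectives, which are sums of one bounded submodular function per record~\cite{GLMRT,CNZ,GKKMS}. Those proofs use that the total gain of one record is bounded, which fails in Problem~\ref{prob}. The known lower bounds ignore efficiency. They are $\Omega(\Delta r\ln(n/r)/\epsilon)$ for pure privacy~\cite{GLMRT}, and $\Omega(\Delta r\ln(\epsilon/\delta)/\epsilon)$ for $(\epsilon,\delta)$-privacy and large $n$~\cite{CNN}. Thus, for constant $\eta$, Theorems~\ref{thm:approx} and~\ref{thm:pure} are optimal up to logarithmic factors.

\medskip\noindent\textbf{Techniques:} Section~\ref{sec:swap} privatizes the Poisson swap process of Ganz Rozenman, Kulik, Schwartz and Singh~\cite{GKSS}. As in~\cite{ZM}, it combines guessing with private selection. The algorithm of Section~\ref{sec:greedy} is a variant of private continuous greedy~\cite{CCPV,CNZ}; the new part is a privacy analysis by time reversal. Section~\ref{sec:pure} adds elements in batches, as parallel algorithms do~\cite{BS,CQ}, and samples them with the help of a Bochner-type identity~\cite{KL,BCDP}. Section~\ref{sec:lower} interleaves hidden sets~\cite{NW,BS} with group privacy.

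\section{Preliminaries}

We write $F$ for $F_D$ and let $O$ be an optimal base. We assume that $n$ is large and that $\mc M$ has no loops. We also assume $2^{-n}\le\Delta\le\epsilon$. For smaller $\Delta$ the exponential mechanism runs in polynomial time, and for larger $\Delta$ our upper bounds are trivial.

\subsection{Submodular Functions}

The \emph{multilinear extension} $f(x)$ is the mean of $F$ on a random set that contains each $e$ independently with probability $x(e)$. Its derivative $\partial_ef$ is nonnegative, nonincreasing and independent of $x(e)$. Moreover, $\sum_{o\in A}\partial_of(x)\ge F(A)-f(x)$ for every set $A$~\cite{CCPV}.

We also use a reparametrization. For $x\in\mathbb{R}_+^E$ let $R(x)=\{e:\tau_e<x(e)\}$, where the $\tau_e$ are independent exponential variables of mean $1$. Put $g(x)=\E F(R(x))$. Its first derivatives are $g_e(x)=\E[F(R(x)+e)-F(R(x))]$, and its second derivatives $g_{ea}$ are the corresponding second differences. Hence
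\begin{equation}\label{eq:g}
\begin{gathered}
0\le-g_{ea}\le g_e\le\OPT,\qquad \textstyle\sum_{o\in O}g_o(x)\ge\OPT-g(x),\\
g(x+s\one_e)-g(x)=(1-\ee^{-s})g_e(x),\qquad g_e(x+s\one_a)-g_e(x)=(1-\ee^{-s})g_{ea}(x),\\
g_{ea}(x+s\one_a)=\ee^{-s}g_{ea}(x).
\end{gathered}
\end{equation}
Let $\tilde g$ be the average of $F(R(x))$ over $N$ fixed draws of $\tau$. Then $S\mapsto\tilde g(y+p\one_S)$ is monotone and submodular. By Hoeffding's inequality, $N=O(\xi^{-2}\ln(M/\omega))$ draws give $|\tilde g-g|\le\xi$ at $M$ prescribed points, except with probability $\omega$.

\subsection{Matroids and Matroid Polytopes}

For any base $A$ there is a bijection $o\colon A\to O$ such that every $A-a+o(a)$ is a base~\cite{Bru}. For any ordered base $e_1,\dots,e_r$, the augmentation axiom gives an ordering of $O$ with $o_j\notin\spn(e_1,\dots,e_{j-1})$. \emph{Swap rounding}~\cite{CVZ} turns a convex combination $y$ of independent sets into a random $S\in\mc I$ with $\E F(S)\ge f(y)\ge g(y)$. It does not look at $F$.

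\subsection{Differential Privacy}

Privacy parameters add up under adaptive composition~\cite{DR}. The \emph{exponential mechanism}~\cite{MT} with parameter $\epsilon$ takes $M$ candidates with a $\Delta$-sensitive score $q$ and picks one with probability proportional to $\exp(\epsilon q/2\Delta)$. It is $\epsilon$-differentially private. Its score falls short of the maximum by at most $\frac{2\Delta}\epsilon\ln M$ in expectation, and by at most $\frac{2\Delta}\epsilon\ln\frac M\omega$ except with probability $\omega$.

\begin{lemma}\label{lem:boost}
Suppose an $\epsilon$-differentially private algorithm returns $S\in\mc I$ with $\E[F(S)\mid Z]\ge v+n^{-c}\OPT$, for a constant $c$ and an event $Z$ of probability at least $n^{-c}$. Then a $6\epsilon$-differentially private algorithm reaches value $v-O(\Delta\ln n/\epsilon)$ with high probability. It makes a geometrically distributed number of calls, with mean $n^{O(1)}$.
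\end{lemma}
\begin{proof}
Since $0\le F(S)\le\OPT$, one call reaches $v$ with probability at least $n^{-2c}$. Score each call by $F(S)$ plus Laplace noise of scale $\Delta/\epsilon$. Stop after each call with probability $n^{-2c-1}$, and return the set with the best score. Liu and Talwar~\cite{LT} show that this random stopping at most triples the privacy parameter, here $2\epsilon$. With high probability some call reaches $v$ and all noises are $O(\Delta\ln n/\epsilon)$.
\end{proof}

\section{Differentially Private Swap Algorithm}\label{sec:swap}

In this section we prove Theorem~\ref{thm:exact}. Early swaps matter less, so Algorithm~\ref{alg:swap} spends less privacy on them.

\begin{algorithm}[ht]
\caption{Differentially Private Swap Process}\label{alg:swap}
\begin{algorithmic}[1]
\STATE Pick $u\in E$ uniformly. Let $A$ be any base of $\mc M/u$, and let $f$ be the multilinear extension of $F(\cdot+u)$.
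\STATE Draw the points $t_1<t_2<\cdots$ of a Poisson process of intensity $(r-1)/t$ on $[t_0,1]$, where $t_0=\frac1{20r}$.
\STATE If $\sum_{i\ge1}\sqrt{t_i}>10r$, discard all the points.
\FOR{each point $t$, in increasing order}
\STATE Pick $a\in A$ uniformly. Among all $b$ for which $A-a+b$ is a base of $\mc M/u$, choose one by the exponential mechanism with parameter $\frac{\epsilon\sqrt t}{10r}$, scored by an estimate of $\partial_bf(t\one_{A-a})$.
\STATE $A\gets A-a+b$.
\ENDFOR
\STATE {\bfseries Output:} $A+u$
\end{algorithmic}
\end{algorithm}

Each estimate averages marginal gains over fresh random subsets of $A-a$. These gains lie in $[0,\OPT]$ and are $2\Delta$-sensitive. With $n^{O(1)}$ subsets, the expected largest estimation error in a swap is at most $\OPT/(40r^2)$.

\subsection{Approximation Guarantee}

\begin{lemma}\label{lem:swap}
Given that $u$ is the most valuable single element of $O$, the output has expected value at least $(1-\frac1\ee+\frac1{4r})\OPT-80\Delta r^2\ln n/\epsilon$.
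\end{lemma}
\begin{proof}
First ignore line 3, and put $v(t)=\E f(t\one_{A_t})$, where $A_t$ is the base at time $t$. The growth of $t$ increases $f(t\one_A)$ at rate $\sum_{a\in A}\partial_af(t\one_A)$. Each $a\in A$ is swapped at rate $1/t$, and the swap changes the value by $t[\partial_bf(t\one_{A-a})-\partial_af(t\one_A)]$. The terms $\partial_af$ cancel, so
\[
v'(t)=\E\sum_{a\in A_t}\partial_{b(a)}f(t\one_{A_t-a}),
\]
where $b(a)$ is the random replacement of $a$. Let $o\colon A_t\to O-u$ be the exchange bijection. Then $o(a)$ is a candidate for $b(a)$, and $\sum_a\partial_{o(a)}f(t\one_{A_t-a})\ge\OPT-f(t\one_{A_t})$. Accounting for the selection and estimation errors,
\[
v'(t)\ge\OPT-v(t)-\frac{40\Delta r^2\ln n}{\epsilon\sqrt t}-\frac{\OPT}{20r}.
\]
Also $v(t_0)\ge F(\{u\})\ge\OPT/r$. Integrating gives
\[
\OPT-v(1)\le\ee^{t_0-1}\Bigl(1-\frac1r\Bigr)\OPT+\frac{\OPT}{20r}+\frac{80\Delta r^2\ln n}\epsilon .
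\]
Finally, $\E\exp(\sum_i\sqrt{t_i})\le\exp(r\int_0^12t^{-1/2}dt)=\ee^{4r}$, so line 3 applies with probability at most $\ee^{-6r}$. The claim follows from $\ee^{t_0}(1-\frac1r)\le1-\frac{0.9}r$ and $\frac{0.9}{\ee r}-\frac1{20r}-\ee^{-6r}\ge\frac1{4r}$.
\end{proof}

\subsection{Privacy Analysis}

The element $u$ and the points $t_i$ do not depend on the data. By line 3, the parameters of the exponential mechanisms sum to at most $\epsilon$, and there are $n^{O(1)}$ of them. So Algorithm~\ref{alg:swap} is $\epsilon$-differentially private and runs in polynomial time. The guess in Lemma~\ref{lem:swap} is right with probability at least $1/n$. Lemma~\ref{lem:boost}, applied with $\epsilon/6$, now proves Theorem~\ref{thm:exact}.

\section{Improving the Additive Error}\label{sec:greedy}

In this section we prove Theorem~\ref{thm:approx}. Let $C$ be a large constant and set
\[
\Lambda=C\ln\frac n\delta,\qquad p=\frac1{\lceil1/\eta\rceil},\qquad K=\frac{2\Lambda}p,\qquad\beta=\frac{\epsilon p^{3/2}}{100\Delta\Lambda}.
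\]
Let $m\ge0$ be least with $2^{-m}\beta\le K$, so that $m=O(n)$. Put $\beta_i=2^{i-m}\beta$, $T_i=\Lambda\ee^{-K}$ for $i<m$, and $T_m=\Lambda$. A probability is \emph{negligible} if it is at most $\mathrm{poly}(n,\Lambda)\ee^{-\Lambda}$, which is below $\delta/n$ for large $C$.

We take enough draws that $|\tilde g-g|\le\xi:=p\Delta/(10n)$ on $\{0,p,\dots,1\}^E$, except with negligible probability. Below we fix draws for which this holds on the one or two datasets under discussion. Define
\[
w_e(I)=\bigl[\tilde g(y+p\one_{I+e})-\tilde g(y+p\one_I)\bigr]/p\in[0,2].
\]

\begin{algorithm}[ht]
\caption{Differentially Private Poisson Greedy}\label{alg:greedy}
\begin{algorithmic}[1]
\STATE $y\gets0$.
\FOR{$1/p$ rounds}
\STATE $I\gets\emptyset$.
\FOR{phase $i=0$ to $m$}
\STATE During a time interval $[0,T_i]$, add each $e\notin\spn(I)$ to $I$ at rate $\rho_e(I)=\exp(\beta_iw_e(I))$.
\ENDFOR
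\STATE $y\gets y+p\one_I$.
\ENDFOR
\STATE Apply swap rounding to $y$ independently $\lceil\Lambda/p\rceil$ times.
\STATE {\bfseries Output:} one of these sets, chosen by the exponential mechanism with score $F$ and parameter $\epsilon/2$
\end{algorithmic}
\end{algorithm}

A round has at most $r$ additions, so Algorithm~\ref{alg:greedy} runs in polynomial time. Call $e$ \emph{available} if $e\notin\spn(I)$.

\subsection{Approximation Guarantee}

\begin{lemma}\label{lem:good}
Except with negligible probability: (a) throughout phase $i$, every available $e$ has $\beta_iw_e\le2K$; (b) every round ends with a base; (c) whenever $e$ is added, every available $a$ has $w_a\le(1+p)w_e+\Lambda/\beta$.
\end{lemma}
\begin{proof}
Rates only decrease during a phase. Except with negligible probability, no element stays available while its integrated rate in a phase reaches $\Lambda$. So after phase $i<m$ all available elements have $\beta_iw_e\le K$. Together with $\beta_0\le K$ this gives (a). In phase $m$ all rates are at least $1$, which gives (b).

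An added element is drawn with probability proportional to $\exp(\beta_iw_e)$. Its weight is therefore within $\Lambda/\beta_i$ of the maximum, except with probability $n\ee^{-\Lambda}$. This proves (c) for $i=m$. For $i<m$, an element with $\beta_iw_e<K/2$ is added with probability at most $n\Lambda\ee^{-K/2}$, and any other element has $\Lambda/\beta_i\le pw_e$.
\end{proof}

Suppose a round adds $e_1,\dots,e_r$ and moves $y$ to $y'$. Order $O$ so that $o_j$ is available when $e_j$ is added. At that moment $w_{o_j}\ge(1-p/2)g_{o_j}(y')-2\xi/p$, by~\eqref{eq:g}. Since $\tilde g(y')-\tilde g(y)=p\sum_jw_{e_j}$, part (c) gives
\[
g(y')-g(y)\ge p(1-2p)\bigl(\OPT-g(y')\bigr)-O(pr\Lambda/\beta).
\]
After $1/p$ rounds, $g(y)\ge(1-\frac1\ee-O(\eta))\OPT-O(r\Lambda/\beta)$. Each rounding reaches $g(y)-p\,\OPT$ with probability at least $p$, and the last line loses $O(\Delta\Lambda/\epsilon)$. Rescaling $\eta$ gives the value claimed in Theorem~\ref{thm:approx}.

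\subsection{Privacy Analysis}

Fix neighboring $D,D'$, and let $\chi_e(I)$ be the logarithm of the ratio of the rate $\rho_e(I)$ under $D'$ to that under $D$. Composition would charge $\chi^2\approx(\beta\Delta)^2$ for each of the $r$ additions. We show that the total is much smaller. The first lemma bounds the sum of $\chi^2$ over all possible \emph{removals} from a set. The second transfers this bound to additions by reversing time.

\begin{lemma}\label{lem:bessel}
In phase $i$ we have $|\chi_e(I)|\le3\beta_i\Delta$, and $\sum_{e\in I}\chi_e(I-e)^2\le5\beta_i^2\Delta^2/p$ for every $I$.
\end{lemma}
\begin{proof}
Let $H=F_{D'}-F_D$ and $q=1-\ee^{-p}$. The set $R(y+p\one_I)$ is distributed as $R=R(y)\cup J$, where $J$ keeps each element of $I$ independently with probability $q$. For $e\in I$, the increment of $g_{D'}-g_D$ from $y+p\one_{I-e}$ to $y+p\one_I$ equals
\[
z_e=\mathrm{Cov}\bigl(H(R),\one[e\in J]\bigr)/(1-q).
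\]
We have $|z_e|\le2p\Delta$. The centered indicators are orthogonal, so Bessel's inequality gives $\sum_ez_e^2\le\frac q{1-q}\Delta^2\le2p\Delta^2$. Both claims follow because $p\chi_e(I-e)/\beta_i$ is within $4\xi$ of $z_e$.
\end{proof}

\begin{lemma}\label{lem:reverse}
Let $Q$ be the sum of $\chi_e(I)^2$ over all additions $I\to I+e$ in a run on $D$. Then $Q\le60\beta^2\Delta^2K/p^2$, except with negligible probability.
\end{lemma}
\begin{proof}
Condition on the history before a phase $i$. Let $S_t$ be the set added in this phase by time $t$, and regard the rates as functions of $S_t$. Let $Z(S)$ be the total rate of the available elements. By submodularity, and since spans grow, $Z$ is nonincreasing in $S$. For a feasible $S$, the density of $S_t=S$ with arrival times $(t_e)_{e\in S}$ is
\[
W(S)\exp\Bigl(-\int_0^tZ(S_s)\,ds\Bigr).
\]
Here $W(S)$ is the product of the rates of the additions. It telescopes, so it does not depend on their order. Moving one $t_e$ earlier enlarges the sets $S_s$, and so cannot decrease the density.

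Write $P_t(S)=\Pr[S_t=S]$. The marginal density of $t_e$ on the event $S_t=S$ is thus nonincreasing on $[0,t]$. Its value at $t$ is $P_t(S-e)\rho_e(S-e)$. Therefore
\[
P_t(S-e)\rho_e(S-e)/P_t(S)\le1/t .
\]
The left side is the rate at which the time-reversed Markov chain removes $e$ from $S$.

Let $t_0=\ee^{-2K-\Lambda}$, let $Q_i$ be the contribution to $Q$ of the times in $[t_0,T_i]$, and let $\kappa=(3\beta_i\Delta)^{-2}$. Apply Lemma~\ref{lem:bessel} and the inequality $\ee^u-1\le2u$ on $[0,1]$ to the reversed chain. This gives
\[
\E\,\ee^{\kappa Q_i}\le\exp\Bigl(\int_{t_0}^{T_i}\frac{2\kappa}t\cdot\frac{5\beta_i^2\Delta^2}p\,dt\Bigr)\le\ee^{4K/p}.
\]
So $Q_i\le45\beta_i^2\Delta^2K/p$ except with probability $\ee^{-K/p}$. By Lemma~\ref{lem:good}(a), an addition before $t_0$ has negligible probability. Now sum over phases and rounds, using $\sum_i\beta_i^2\le\frac43\beta^2$.
\end{proof}

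\begin{proof}[Proof of Theorem~\ref{thm:approx}]
It remains to prove privacy. The log-likelihood ratio of $D$ against $D'$, for the full record of additions and their times, is
\[
\ell=-\sum_{\text{additions}}\chi+\int\sum_{e\text{ available}}\rho_e(\ee^{\chi_e}-1)\,dt .
\]
Let $\alpha=4\Lambda/\epsilon$ and $a_e=\alpha(\ee^{\chi_e}-1)$. Since $\alpha|\chi_e|\le1/4$, we have $|a_e|\le1/2$ and $\ln(1-a_e)\ge-\alpha\chi_e-3\alpha^2\chi_e^2$. The process with rates $\rho_e(1-a_e)$ has the following density with respect to the run on $D$:
\[
\prod_{\text{additions}}(1-a)\cdot\exp\Bigl(\int\sum_e\rho_ea_e\,dt\Bigr)\ge\exp(\alpha\ell-3\alpha^2Q).
\]
A density has mean $1$, so $\ell\le3\alpha Q+\Lambda/\alpha$ except with probability $\ee^{-\Lambda}$. By Lemma~\ref{lem:reverse}, $Q\le0.012\,\epsilon^2/\Lambda$, and hence $\ell\le\epsilon/2$, except with negligible probability. So $y$ is $(\epsilon/2,\delta)$-differentially private. The last line of the algorithm adds $\epsilon/2$.
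\end{proof}

\section{Improving the Additive Error under Pure Privacy}\label{sec:pure}

In this section we prove Theorem~\ref{thm:pure}. One call of the exponential mechanism can select a whole batch of elements, at a privacy cost that does not depend on the size of the batch. The difficulty is to sample the batch. We smooth its score over recent iterates, so that its elements interact only weakly.

Let $C$ be a large constant and set
\[
\Lambda=C\ln n,\quad K=\frac\Lambda\eta,\quad L=\lceil300K\Lambda\rceil,\quad b=\frac1{\lceil K\Lambda\rceil},\quad p=\frac b{400},\quad\theta_*=\frac{24K^2L\Delta}{p^2\epsilon}.
\]
Then $\theta_*=O(\Delta\ln^8n/(\eta^5\epsilon))$, and we may assume $\theta_*<1$. Let $\theta_t=4\ee^{-t/(KL)}$, and let $T$ be the last index with $\theta_T\ge\theta_*$. Let $\lambda=K/\int_0^1(1-\ee^{-up})\,du$, so that $\lambda\le3K/p$. Again, \emph{negligible} means at most $\mathrm{poly}(n,\Lambda)\ee^{-\Lambda}$. Stage $t$ of Algorithm~\ref{alg:batch} uses
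\[
h(x)=\frac1{L\theta_t}\sum_{s=t-L}^{t-1}g(y_s+x),\qquad\Phi_t(S)=\lambda\int_0^1\bigl[h(up\one_S)-h(0)\bigr]du,\qquad\pi_t(S)\propto\ee^{\Phi_t(S)-K|S|}.
\]

\begin{algorithm}[ht]
\caption{Differentially Private Batch Greedy}\label{alg:batch}
\begin{algorithmic}[1]
\STATE $y\gets0$, $y^*\gets0$.
\FOR{$1/b$ rounds}
\STATE $y_s\gets y$ for all $s\le0$.
\FOR{stage $t=1$ to $T$}
\STATE Let $E_t=E\setminus\spn(S_1\cup\dots\cup S_{t-1})$, and sample $S_t\subseteq E_t$ from $\pi_t$.
\STATE $y_t\gets y_{t-1}+b\one_{S_t}$.
\STATE $I_t\gets\{e\in S_t: e\notin\spn((S_1\cup\dots\cup S_t)-e)\}$.
\ENDFOR
\STATE $y\gets y_T$, $y^*\gets y^*+b\one_{I_1\cup\dots\cup I_T}$.
\ENDFOR
\STATE {\bfseries Output:} the swap rounding of $y^*$
\end{algorithmic}
\end{algorithm}

Each set $I_1\cup\dots\cup I_T$ is independent, so the last line is valid. Put $x_t(e)=\exp(K(h_e(0)-1))$ for $e\in E_t$, and $x_t(e)=0$ otherwise. Stage $t$ is \emph{tame} if every $e\in E_t$ satisfies
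\[
x_t(e)\le1\qquad\text{and}\qquad K\bigl[h_e(0)-h_e(8px_t)\bigr]\le\tfrac1{24}.
\]
It is \emph{very tame} if these hold with $\frac12$ and $\frac1{48}$ on the right. The next three lemmas are proved in Appendix~\ref{app}.

\subsection{Sampling the Batches}

\emph{Glauber dynamics} for $\pi_t$ adds each $e\notin S$ at rate $\pi_t(S+e)/\pi_t(S)$ and deletes each $e\in S$ at rate $1$.

\begin{lemma}\label{lem:gap}
At a tame stage: (a) Glauber dynamics has spectral gap at least $1/2$; (b) $S_t$ can be coupled with a set $X$ that contains each $e$ independently with probability $x_t(e)/3$, so that $X\subseteq S_t$ except with negligible probability.
\end{lemma}

\begin{lemma}\label{lem:tame}
Except with negligible probability, all stages are very tame.
\end{lemma}

We implement a stage as follows. Let $\xi$ be a sufficiently small inverse polynomial, and let $\omega$ be $\epsilon4^{-n}$ divided by the total number of stages. Polynomially many random draws suffice for two tasks, except with probability $\omega$. The first is a test that accepts every very tame stage and rejects every stage that is not tame. The second is an estimate $\tilde\Phi$ with $|\tilde\Phi(S)-\Phi_t(S)|\le\xi$ for all $S$.

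If the test accepts, we run the lazy discrete-time Glauber dynamics for $\tilde\Phi$. Replacing $\Phi_t$ by $\tilde\Phi$ changes the gap by a constant factor. All rates are $O(1)$, and all stationary probabilities are $\ee^{-O(Kn)}$. So after polynomially many steps the distribution is pointwise within a factor $\ee^{\pm3\xi}$ of $\pi_t$. If the test rejects, we compute $\pi_t$ by exhaustive search.

\subsection{Approximation Guarantee}

\begin{lemma}\label{lem:value}
Algorithm~\ref{alg:batch} satisfies $\E g(y^*)\ge(1-\frac1\ee-O(\eta))\OPT-O(r\theta_*)$.
\end{lemma}

\subsection{Privacy Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
Given the earlier batches, $\Phi_t$ has sensitivity at most $2\lambda\Delta/\theta_t$. So an exact sample from $\pi_t$ is $\frac{12K\Delta}{p\theta_t}$-differentially private. We have $\sum_t1/\theta_t\le2KL/\theta_*$, and there are at most $1/p$ rounds. Hence Algorithm~\ref{alg:batch} with exact samples is $\epsilon$-differentially private.

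Choose $\xi$ so that the implemented run is pointwise within a factor $\ee^{\pm\epsilon\eta}$ of the exact one, up to total variation distance $\epsilon4^{-n}$. With probability $2^{-n}$, replace the output by a uniformly random subset of $E$, or by $\emptyset$ if that subset is dependent. Every independent set now has probability at least $4^{-n}$. This absorbs the additive error, so the algorithm is $O(\epsilon)$-differentially private.

Lemma~\ref{lem:value} still bounds its expected value. Apply Lemma~\ref{lem:boost}, and rescale $\epsilon$ and $\eta$. By Lemma~\ref{lem:tame}, with high probability none of the $n^{O(1)}$ calls uses exhaustive search.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

A \emph{value-oracle algorithm} receives $\Delta$ and sees the data only by querying $F_D$. It must be private for every $\Delta$-sensitive family. Two monotone submodular functions $F,F'$ with $\|F-F'\|_\infty\le N\Delta$ belong to the family $F_D=F+\frac{\|D\|_1}N(F'-F)$, where $D\in\{0,1\}^N$. So the probability of any set of outputs changes by a factor of at most $\ee^{\epsilon N}$ between $F$ and $F'$.

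\begin{theorem}[Formal version of Theorem~\ref{thm:lower}]\label{thm:formal}
Let $m,j\ge1$ be integers, $r\ge36mj$, $n\ge r^{16m}$ and $0\le\eta\le\frac1{36}$. Suppose an $\epsilon$-differentially private value-oracle algorithm makes at most $q=n^{j/(8m)}$ queries. Suppose also that, for every $\Delta$, it returns with probability $2/3$ a set $S$ with $|S|\le r$ and $F(S)\ge(1-\frac1\ee-\eta)\OPT-\Delta\mc R$. Then
\[
\mc R=\Omega\Bigl(\frac{r\ln n}\epsilon\min\Bigl\{\frac rj,\frac m\eta\Bigr\}\Bigr).
\]
For $m=1$, the query bound need only hold on the event of probability $2/3$.
\end{theorem}

Part (a) of Theorem~\ref{thm:lower} is the case $m=1$, $j=\lceil8c\rceil$. Part (b) is the case $m=\lfloor\ln n/(16\ln r)\rfloor$, $j=\lceil8cm\rceil$.

\begin{proof}
Put $\gamma=18\max\{\eta/m,j/r\}$, so that $m\gamma\le\frac12$. Put $u_0=j/r$ and $\Delta=m\gamma/(18\mc R)$. We may assume $\mc R\le r^2\ln n/\epsilon$, so only a value $1/\Delta\le\mathrm{poly}(n)/\epsilon$ is needed. The idea is that a class of elements with a slightly higher marginal gain can be hidden from all queries by a perturbation of size only $O(\gamma^2)$.

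\emph{The functions.} Partition $E$ into classes $B$, and give each class a convex nonincreasing \emph{profile} $\phi_B\colon\mathbb{R}_+\to[0,1]$ with $\phi_B(0)=1$. Then
\[
F(S)=\min\Bigl\{1-\prod_B\phi_B(|S\cap B|/r),\ 1-\frac1r\Bigr\}
\]
is monotone and submodular. A class has \emph{rate} $\sigma$ if its profile is $\ee^{-\sigma u}$. Merging classes of equal rate does not change $F$. Let $\ell_\sigma(u)$ equal $\ee^{-\sigma u}$ for $u\le u_0$ and continue along its tangent line afterwards. Put $\psi_\sigma(u)=\max\{\ell_\sigma(u),\ee^{-(\sigma+\gamma)u}\}$. For $\sigma\ge\frac12$ we claim that
\begin{equation}\label{eq:close}
0\le\psi_\sigma(u)-\ee^{-(\sigma+\gamma)u}\le5\gamma^2 .
\end{equation}
For $u\le u_0$ the difference is at most $\gamma u_0$. For $u=u_0+v$ it is at most $\gamma u_0+\max_{v\ge0}[1-\sigma v-\ee^{-(\sigma+\gamma)v}]$. With $s=\sigma/(\sigma+\gamma)$, this maximum is $1-s+s\ln s\le(1-s)^2\le4\gamma^2$. This proves~\eqref{eq:close}.

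Let $\kappa=n^{-1/(4m)}$ and $\sigma_i=1-(m-i)\gamma$. Choose uniformly at random a set $Q$ of size $\lceil\sqrt n\rceil$ and a set $P\subseteq Q$ of size $r$. Then choose a uniformly random chain $E\setminus Q=E_0\supseteq\dots\supseteq E_m$ with $|E_{i+1}|=\lfloor\kappa|E_i|\rfloor$. Define:
\begin{itemize}
\item $F_i$, where $Q$ has rate $1$, each $E_l\setminus E_{l+1}$ with $l<i$ has rate $\sigma_l$, and $E_i$ has rate $\sigma_i$;
\item $F_i'$, obtained from $F_i$ by making $E_{i+1}$ a class with profile $\psi_{\sigma_i}$;
\item $F^*$, obtained from $F_0$ by making $P$ a class with profile $\max\{\ell_1,0\}$.
\end{itemize}
By~\eqref{eq:close}, $\|F_i'-F_{i+1}\|_\infty\le5\gamma^2$. Also $F^*(P)\ge1-u_0$.

\emph{Hiding.} All these functions equal $1-1/r$ on sets of size at least $r^2$. The functions $F_i$ and $F_i'$ also agree when $|S\cap E_{i+1}|\le j$. For a fixed $S$ they therefore differ with probability at most $(r^2\kappa)^{j+1}\le n^{-(j+1)/(8m)}$ over $E_{i+1}$. For $q+1$ fixed sets the total probability is at most $2/r^2<0.01$. The same holds for $F_0$ and $F^*$ over the choice of $P$.

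\emph{The chain.} Let $p_i$ be the probability that the output on $F_i$ has at least $r/2$ elements in $Q$. The run on $F_0$ is independent of $P$ given $Q$. With probability $0.99$, the function $F^*$ agrees with $F_0$ on the first $q$ queries of this run and on its output. So with probability at least $1/2$, the run on $F_0$ makes at most $q$ queries and returns $S$ with
\[
F_0(S)\ge(1-\tfrac1\ee-\eta)(1-u_0)-\Delta\mc R\ge1-\tfrac1\ee-\tfrac{m\gamma}6 .
\]
A feasible set with fewer than $r/2$ elements in $Q$ has value at most $1-\ee^{-1+m\gamma/2}\le1-\frac1\ee-\frac{m\gamma}{2\ee}$, which is smaller. Hence $p_0\ge1/2$.

Now fix the coins, $Q$ and $E_1,\dots,E_i$. They determine the run on $F_i$. If that run makes at most $q$ queries, the run on $F_i'$ is identical with probability at least $1/2$ over $E_{i+1}$. Passing from $F_i'$ to $F_{i+1}$ by privacy, we get
\[
p_{i+1}\ge\tfrac12\,p_i\exp\bigl(-\epsilon\lceil5\gamma^2/\Delta\rceil\bigr).
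\]
For $m=1$ we apply this only to the runs found above, which respect the query bound, and we use $1/2$ in place of $p_0$.

In $F_m$ both $Q$ and $E_m$ have rate $1$. Given $F_m$, the set $Q$ is therefore a uniformly random subset of $Q\cup E_m$ of its size, and $|E_m|\ge n^{3/4}/4$. So $p_m\le2^r(8n^{-1/4})^{r/2}\le n^{-r/16}$. Comparing the two bounds, and using $m\le r/36$, gives
\[
90\epsilon\gamma\mc R=5\epsilon m\gamma^2/\Delta\ge r\ln n/20.\qedhere
\]
\end{proof}

\section{Conclusion}

For the ratio $1-\frac1\ee$, the additive error of efficient purely private algorithms is $\Theta(\Delta r^2\ln n/\epsilon)$ when $n\ge r^{16}$. For any fixed smaller ratio it is linear in $r$, up to logarithmic factors. Two questions remain open. The first is the exact dependence on $\ln n$ and $\eta$. The second is whether Theorem~\ref{thm:pure} holds with polynomial time in expectation or in the worst case. In the worst case, Theorem~\ref{thm:lower}(b) shows that a loss of nearly a factor $\ln n$ against the exponential mechanism cannot be avoided.

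\appendix
\section{Missing Proofs from Section~\ref{sec:pure}}\label{app}

\subsection{Proof of Lemma~\ref{lem:gap}}

We drop the index $t$ and write $x_e$ for $x_t(e)$. All elements lie in $E_t$. Let $\nabla_e\varphi(S)=\varphi(S+e)-\varphi(S)$, and define
\[
\rho_e(S)=\frac{\pi(S+e)}{\pi(S)},\qquad J_{ea}(S)=\ln\frac{\rho_e(S)}{\rho_e(S+a)},\qquad d_e(S)=K\bigl[h_e(0)-h_e(p\one_S)\bigr].
\]
The function $h$ inherits the identities in~\eqref{eq:g}. So for distinct $e,a\notin S$,
\[
\nabla_e\Phi(S)=\lambda\int_0^1(1-\ee^{-up})h_e(up\one_S)\,du,\qquad J_{ea}(S)=\lambda\int_0^1(1-\ee^{-up})^2|h_{ea}(up\one_S)|\,du .
\]
Tameness gives $|h_{ea}|\le h_e\le1$, and therefore
\begin{equation}\label{eq:basic}
x_e\ee^{-d_e(S)}\le\rho_e(S)\le x_e,\qquad0\le J_{ea}\le Kp,\qquad0\le\nabla_ad_e\le Kp\le\tfrac1{400\Lambda}.
\end{equation}
Next, $h_{ea}(up\one_{S-a})=\ee^{up}h_{ea}(up\one_S)$ for $a\in S$, and $\frac d{du}h_e(up\one_S)=p\sum_{a\in S}h_{ea}(up\one_S)$. Hence
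\begin{equation}\label{eq:row}
\sum_{a\in S}J_{ea}(S-a)\le\lambda p\,\ee^p\bigl[h_e(0)-h_e(p\one_S)\bigr]\le4d_e(S).
\end{equation}
Finally, let $X$ contain each $a$ independently with probability at most $4x_a$. Then $R(p\one_X)$ contains $a$ with probability at most $4px_a\le1-\ee^{-8px_a}$. So tameness gives
\begin{equation}\label{eq:mean}
\E d_e(X)\le\tfrac1{24}.
\end{equation}

\emph{Part (a).} Let $\mc L$ be the generator. On sets that avoid $e$, let $\mc L^e$ be the generator with birth rates $\rho_a(S+e)$ and death rate $1$. It is self-adjoint for the inner product $\langle\cdot,\cdot\rangle_e$ with weights $\pi(S+e)$. Put
\[
k_{ea}(S)=\rho_a(S)-\rho_a(S+e)\ge0,\qquad W_e(S)=\sum_{a\notin S+e}k_{ea}(S).
\]
Suppose $\mc L\varphi=-\mu\varphi$ with $\varphi$ nonconstant, and let $\varphi_e=\nabla_e\varphi$. Subtracting the equation at $S$ from the one at $S+e$ gives
\[
\mu\varphi_e=-\mc L^e\varphi_e+(1+\rho_e)\varphi_e+\sum_{a\notin S+e}k_{ea}\varphi_a .
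\]
Multiply by $\pi(S+e)\varphi_e(S)$ and sum over $e$ and $S$. The coefficient $\pi(S+e)k_{ea}(S)$ is nonnegative and symmetric in $e,a$. So $\varphi_e\varphi_a\ge-(\varphi_e^2+\varphi_a^2)/2$ yields
\[
(\mu-1)\sum_e\langle\varphi_e,\varphi_e\rangle_e\ge-\sum_e\langle\varphi_e,(\mc L^e+W_e)\varphi_e\rangle_e .
\]
It suffices to show that the top eigenvalue of $\mc L^e+W_e$ is at most $1/2$. This matrix has nonnegative off-diagonal entries, so it has a nonnegative top eigenvector. It is therefore enough to find $\psi>0$ with $(\mc L^e+W_e)\psi\le\psi/2$.

Let $\mc L_0$ be the generator on sets avoiding $e$ with constant birth rates $4x_a$ and death rate $1$. Let $\bar d$ be the stationary mean of $d_e$ under $\mc L_0$, so $\bar d\le\frac1{24}$ by~\eqref{eq:mean}. Put
\[
v=24\int_0^\infty(\ee^{s\mc L_0}d_e-\bar d)\,ds,\qquad\text{so that}\qquad\mc L_0v=-24(d_e-\bar d).
\]
The coordinates of this chain are independent, and each forgets its initial state at rate at least $1$. Hence $0\le\nabla_av\le24Kp\le1$.

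Take $\psi=\ee^v\rho_e^2$. Write $v_a=\nabla_av$ and $J_a=J_{ea}$, evaluated at $S$ for $a\notin S$ and at $S-a$ for $a\in S$. Since $k_{ea}(S)=\rho_a(S+e)(\ee^{J_a}-1)$,
\[
\frac{(\mc L^e+W_e)\psi}\psi=\sum_{a\notin S+e}\rho_a(S+e)\bigl(\ee^{v_a-2J_a}+\ee^{J_a}-2\bigr)+\sum_{a\in S}\bigl(\ee^{2J_a-v_a}-1\bigr).
\]
For $0\le v_a\le1$ and $0\le J_a\le\frac14$, the first bracket is at most $2v_a$ and the second is at most $3J_a-v_a/2$. By~\eqref{eq:basic} and~\eqref{eq:row}, the right side is at most $\frac12\mc L_0v+12d_e=12\bar d\le\frac12$.

\emph{Part (b).} Let $Y$ and $Y'$ contain each $a$ independently with probabilities $x_a$ and $\min\{1,2x_a\}$, respectively. If $\varphi$ has all increments in $[0,1]$, then $\E\,\ee^{\varphi(Y)}\le\ee^{\E\varphi(Y')}$. For one coordinate this follows from $\ee^u-1\le2u$ on $[0,1]$. The general case follows by averaging one coordinate at a time. Taking $\varphi=d_e/(Kp)$ and using~\eqref{eq:mean}, we get $\Pr[d_e(Y)>\frac12]\le\ee^{-\Lambda}$.

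Given the other coordinates, $e\in S$ has probability $\rho_e/(1+\rho_e)\le x_e$. So $Y$ stochastically dominates $S$, and $\Pr[d_e(S-e)>\frac12]\le\ee^{-\Lambda}$. When $d_e(S-e)\le\frac12$, the same conditional probability is at least $x_e/3$. Reveal the coordinates of $S$ and $X$ one at a time, using a common uniform variable for each. Then $\Pr[e\in X\setminus S]\le\Pr[d_e(S-e)>\frac12]$, and a union bound finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:tame}}

For $t\le L$ we have $\theta_t\ge2$, so $x_t\le\ee^{-K/2}$ and the stage is very tame. Now let $t>L$ and $e\in E_t$, and suppose that all earlier stages were tame. Put
\[
v_t(e)=\frac1L\sum_{s=t-L}^{t-1}g_e(y_s),\qquad\text{so that}\qquad x_t(e)=\exp\bigl(Kv_t(e)/\theta_t-K\bigr).
\]
The sequence $v_t(e)$ is nonincreasing, and $v_s(e)\le\theta_s$ at tame stages. Since $\theta_{t-L}=\ee^{1/K}\theta_t$, we obtain
\begin{equation}\label{eq:slow}
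x_t\le8x_s\quad(t-L\le s<t),\qquad G:=g_e(y_{t-L})\le v_{t-L}(e)\le2\theta_t .
\end{equation}

Suppose $x_t(e)>\frac12$. By~\eqref{eq:slow} and Lemma~\ref{lem:gap}(b), each of the previous $L$ stages had conditional probability at least $1/50$ of choosing $e$. None did, because $e\in E_t$. This event has probability at most $\ee^{-L/50}$.

For the second condition, let $X_s=g_e(y_s)-g_e(y_{s+1})$, and let $\E_s$ denote expectation given the run up to stage $s$. Let $t-L\le s\le t-2$. We have $(1-\ee^{-b})/3\ge64p$ and $8px_t\le64px_{s+1}$. So Lemma~\ref{lem:gap}(b), applied to stage $s+1$, gives
\[
g_e(y_s)-g_e(y_s+8px_t)\le g_e(y_s)-g_e(y_s+64px_{s+1})\le\E_sX_s+G/L .
\]
The $X_s$ are nonnegative and sum to at most $G$. If $G=0$ there is nothing to prove. Otherwise, since $\ee^{-u}\le1-u/2$ on $[0,1]$, the exponentials of the partial sums of $(\frac12\E_sX_s-X_s)/G$ form a supermartingale. So $\sum_s\E_sX_s\le2(1+\Lambda)G$ except with probability $\ee^{-\Lambda}$. The remaining term $s=t-1$ is at most $G$. Hence
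\[
K\bigl[h_e(0)-h_e(8px_t)\bigr]\le\frac K{L\theta_t}(2\Lambda+4)G\le\frac{6K\Lambda}L\le\frac1{48}.
\]
A union bound over elements, stages and rounds completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:value}}

We may assume $\theta_T\le\OPT$. A stage with $\theta_t\ge2\,\OPT$ has $x_t\le\ee^{-K/2}$, so its batch is empty except with negligible probability. For the analysis, skip the stages with $\theta_t>4\,\OPT$ and renumber the rest. Also stop the run at the first stage that is not tame. By Lemma~\ref{lem:tame}, both changes matter only with negligible probability.

Now $x_t\le\ee^{-K/2}$ for $t\le L$, and all sums below are at most $\mathrm{poly}(n)\OPT$. We suppress terms that are negligible multiples of $\OPT$. Summing over all rounds and stages, let
\[
\Theta=\sum\theta_t|S_t|,\qquad\bar\Theta=\sum\theta_t\sum_ex_t(e).
\]
Lemma~\ref{lem:gap}(b) gives $\E\bar\Theta\le3\,\E\Theta$.

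\emph{Step 1: $\Theta$ is large.} Let $U_i$ be $g(0)$ plus $b$ times the contribution of the first $i$ rounds to $\Theta$. An element of $S_t$ increases $g$ by at most $b\,v_t(e)\le b\theta_t$. So $g(y)\le U_i$ after round $i$.

Within round $i$, let $t(o)$ be the last stage with $o\in E_t$. Then $g_o(y_T)\le\theta_{t(o)}$. For $t<T$, at most $|S_1|+\dots+|S_t|$ elements $o\in O$ have $t(o)\le t$, because they are independent and lie in $\spn(S_1\cup\dots\cup S_t)$. Since $\theta_t$ decreases,
\[
\OPT-U_i\le\sum_{o\in O}g_o(y_T)\le\sum_t\theta_t|S_t|+r\theta_T=\frac{U_i-U_{i-1}}b+r\theta_T .
\]
Iterating over the $1/b$ rounds gives
\begin{equation}\label{eq:theta}
g(0)+b\Theta\ge\bigl(1-(1+b)^{-1/b}\bigr)(\OPT-r\theta_T).
\end{equation}

\emph{Step 2: $y^*$ collects almost all of $b\Theta$.} For $e\in E_t$ define
\[
w_t(e)=g_e(y_{t-1}+b\one_{S_t-e})\cdot\one\bigl[e\notin\spn((S_1\cup\dots\cup S_t)-e)\bigr]\le v_t(e).
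\]
Building $y^*$ one element at a time, submodularity gives $g(y^*)-g(0)\ge(1-\ee^{-b})\sum\sum_{e\in S_t}w_t(e)$. An element with $v_t(e)<(1-\eta)\theta_t$ has $x_t(e)\le\ee^{-\Lambda}$, so it is chosen with negligible probability. It remains to bound the sum of $v_t(e)-w_t(e)$ over the chosen elements.

The value $w_t(e)$ does not depend on whether $e\in S_t$, and $\pi_t(S+e)\le x_t(e)\pi_t(S)$. Hence
\[
\E\sum_{e\in S_t}\bigl(v_t(e)-w_t(e)\bigr)\le\E\sum_{e\in E_t}x_t(e)\Bigl(v_t(e)-g_e(y_t)+\theta_t\one[e\notin E_{t+1}]\Bigr).
\]
For each $e$, the indicator is nonzero at most once per round. By~\eqref{eq:slow}, its term is at most $\frac8L\sum_{s<t}\theta_sx_s(e)$ when $t>L$, and it is negligible when $t\le L$. These terms total at most $8\bar\Theta/L$.

For the other terms, fix $e$ and a round, and drop $e$ from the notation. Extend $x_t=\exp(Kv_t/\theta_t-K)$ by one step past the last stage with $e\in E_t$. Put $c_t=K(v_t-v_{t+1})/\theta_t$. Then
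\[
v_t-g_e(y_t)\le g_e(y_{t-L})-g_e(y_t)=\frac LK\,\theta_tc_t .
\]
By~\eqref{eq:slow}, or by $g_e\le\OPT\le\theta_t$ when $t\le L$, we have $c_t\le2K/L\le1$. Also $\ln x_{t+1}\le\ln x_t-c_t+2/L$, so $x_{t+1}\le x_t(1+3/L-c_t/2)$. Therefore
\[
\theta_tx_tc_t\le2(\theta_tx_t-\theta_{t+1}x_{t+1})+\tfrac6L\,\theta_tx_t .
\]
The first part telescopes to at most $2\theta_1x_1$, which is negligible. So these terms total at most $6\bar\Theta/K$.

Altogether,
\[
\E g(y^*)-g(0)\ge(1-\ee^{-b})\Bigl((1-\eta)\E\Theta-\bigl(\tfrac8L+\tfrac6K\bigr)\E\bar\Theta\Bigr)\ge(1-O(\eta))\,b\,\E\Theta .
\]
With~\eqref{eq:theta} and $\theta_T\le2\theta_*$, this proves the lemma. \qed

\end{document}
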